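\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\par\addvspace{0.3cm}\noindent{P r o o f.}\ }
{\nopagebreak\mbox{} $\blacksquare$\par\addvspace{0.3cm}}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\la{\lambda}
\def\vp{\varphi}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ov{\overline}
\def\BC{{\mathbb C}}
\def\BD{{\mathbb D}}
\def\clw{{\mathcal W}}
\newcommand{\co}[1]{\langle #1\rangle}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Pn}[Tm]{Proposition}
\numberwithin{equation}{section}

\title{Inverse problems for the discrete self-adjoint Dirac type system:
a short proof by triangular factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Fritzsche, Kirstein, Roitberg and
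Sakhnovich which recovers a discrete self-adjoint Dirac type system from the
Taylor coefficients of its Weyl function. A triangular factor of the associated
block Toeplitz matrix is written down directly, and the recovery formula follows
from a rank count and a telescoping sum. Borg--Marchenko type uniqueness and the
description of the Weyl functions on the semiaxis are derived as well.
\end{abstract}

{\bf MSC2020: 39A12, 34B20, 47B35}

{\it Keywords: discrete Dirac system, Weyl function, inverse problem, block
Toeplitz matrix, Schur algorithm, Cholesky factorization}

\section{Introduction}\label{intro}

The discrete self-adjoint Dirac type system
\begin{equation}\label{sys}
W_{k+1}(\la)=\Big(I_{2p}-\frac{i}{\la}\,jC_k\Big)W_k(\la),\quad
W_0(\la)=I_{2p},\qquad
j=\begin{bmatrix}I_p&0\\0&-I_p\end{bmatrix},
\end{equation}
where $C_k>0$ and $C_kjC_k=j$, was introduced by B.~Fritzsche, B.~Kirstein,
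I.Ya.~Roitberg and A.L.~Sakhnovich \cite{FKRS08}, who showed that it is another
form of the block Szeg\H{o} recurrence. Their main theorem,
\cite[Theorem 5.3]{FKRS08}, solves the inverse problem for general potentials
$\{C_k\}$. It expresses $C_0,\dots,C_N$ through the inverse of a block Toeplitz
matrix $S$ built from $N+1$ Taylor coefficients of a Weyl function. (We use the
numbering of the arXiv version. In the journal this is Theorem 5.2.)

The proof in \cite{FKRS08} adapts the scheme of \cite{Sa06} and has three parts.
A similarity between two block triangular matrices is constructed and normalized
row by row. The fundamental solution is then identified with a transfer matrix
function, by means of L.A.~Sakhnovich's factorization theorem. Finally, resolvent
estimates near $\la=-i$ relate this transfer matrix function to the Taylor
coefficients. The same similarity and factorization underlie the treatment of
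rectangular Weyl functions in \cite{FKRS14}, and the later papers
\cite{Sa17,Sa19,Sa24} build on the result of \cite{FKRS08}. Parallel results are
known for matrix orthogonal polynomials and CMV operators \cite{CGZ,DPS,DGK} and
for scalar canonical systems with periodic spectral measures (see \cite{MPZ}).

Here we prove the theorem under its original hypotheses without a similarity,
a transfer matrix function or any estimate, and without passing to the Szeg\H{o}
recurrence or to a spectral measure. Let $f$ be the Weyl function written in the
variable $z$ of the unit disk. We multiply the row $[I_p\ \ f]$ by the one-step
factors of the system, one after another. A rank count shows that each factor
raises the order of vanishing at $z=0$ by one. The Taylor coefficients of the
successive products therefore give a block triangular matrix $L$, and a
telescoping sum shows that $S=LL^*$. The recovery formula is read off from this.

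The results are those of \cite{FKRS08}, and the tools are classical. The one-step
factors are Blaschke--Potapov factors \cite{Po}. Our recursion is a form of the
Schur algorithm \cite{Sch}, whose use for triangular factorization of structured
matrices and for layer stripping is well known \cite{KS,LK,YL}. In particular,
Proposition~\ref{PnSum} is the generator recursion of that theory in the present
notation. The Schur algorithm usually starts from a matrix known to be positive
(or strongly regular) and produces the factors. Our point is that one may start
instead from the factors supplied by \eqref{sys}. Proposition~\ref{PnZero} then
yields triangularity and invertibility together, with no positivity assumption on
$f$ or $S$.

Section~\ref{Prel} fixes the notation, Section~\ref{Aux} contains the two
propositions just mentioned, and the main theorem is deduced in
Section~\ref{Int}. In Section~\ref{Semi}, which is not needed for the main
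theorem, we also prove the results on the semiaxis
\cite[Theorems 6.5 and 6.6]{FKRS08}, without the theorem on extensions of Toeplitz
matrices on which their original proofs rest.

\section{Preliminaries}\label{Prel}

Put
\[
J=\begin{bmatrix}0&I_p\\ I_p&0\end{bmatrix},\qquad
K=\frac1{\sqrt2}\begin{bmatrix}I_p&-I_p\\ I_p&I_p\end{bmatrix},
\qquad\text{so that}\quad K^*=K^{-1},\quad KjK^*=J.
\]
As in \cite{FKRS08}, the potential is given in terms of $p\times2p$ matrices
$\b_k$:
\begin{equation}\label{pot}
C_k=2K^*\b_k^*\b_kK-j,\qquad \b_kJ\b_k^*=I_p.
\end{equation}
This covers all $C_k>0$ with $C_kjC_k=j$ (see \cite{FKRS14}). Indeed,
$C_k^{-1}=jC_kj$ implies $C_k^{-1/2}=jC_k^{1/2}j$, and one takes
$\b_k=[I_p\ \ 0]\,C_k^{1/2}K^*$.

Throughout the paper $\la$ and $z$, as well as $p\times p$ matrix functions $\vp$
and $f$, are related by
\begin{equation}\label{f}
\la=i\,\frac{z+1}{z-1},\qquad f(z)=i\vp(\la)=\sum_{k=0}^\infty\a_kz^k.
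\end{equation}
The unit disk $\BD$ corresponds to the lower halfplane $\BC_-$, and $z=0$ to
$\la=-i$. The one-step factors are
\begin{equation}\label{w}
w_k(z)=I_{2p}-(1-z)J\b_k^*\b_k.
\end{equation}
Since $\b_kJ\b_k^*=I_p$, they satisfy
\begin{equation}\label{eig}
\b_kw_k(z)=z\b_k,\qquad w_k(z)J\b_k^*=zJ\b_k^*.
\end{equation}
They are tied to \eqref{sys} by the equality
\begin{equation}\label{link}
K\Big(I_{2p}+\frac{i}{\la}\,jC_k\Big)K^*=\frac{2}{1+z}\,w_k(z),
\end{equation}
which follows from $KjC_kK^*=2J\b_k^*\b_k-I_{2p}$ and $i/\la=(z-1)/(z+1)$.

Fix $N\ge0$. If a matrix function $g$ has $p$ rows and is holomorphic at $0$, let
$\co{g}$ be the block column of its first $N+1$ Taylor coefficients. Then
$\co{zg}=Z\co{g}$, where $Z$ is the block lower shift and $Z^{N+1}=0$. The
matrices $A$ and $\Pi$ of \cite{FKRS08} are
\begin{equation}\label{APi}
A=\frac i2\,I+i\big(Z+\dots+Z^N\big),\qquad
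\Pi=\begin{bmatrix}I_p&\a_0\\ I_p&\a_0+\a_1\\ \vdots&\vdots\\
I_p&\a_0+\dots+\a_N\end{bmatrix},
\end{equation}
where $I=I_{(N+1)p}$. In other words, $A=\frac i2(I+Z)(I-Z)^{-1}$ and
\begin{equation}\label{gen}
A\co{g}=\frac i2\Big\langle\frac{1+z}{1-z}\,g\Big\rangle,\qquad
\Pi=\Big\langle\frac{1}{1-z}\,[I_p\ \ f]\Big\rangle.
\end{equation}
Multiplication by $I-Z$ on the left and by $I-Z^*$ on the right turns the equation
$AX-XA^*=i\co{x}J\co{x}^*$ into $X-ZXZ^*=\Gamma J\Gamma^*$, where
$\Gamma=\co{(1-z)x}$. As $Z$ is nilpotent, this equation has exactly one solution:
\begin{equation}\label{sol}
X=\sum_{r=0}^NZ^r\,\Gamma J\Gamma^*\,(Z^*)^r.
\end{equation}
In particular, the only solution of
\begin{equation}\label{id}
AS-SA^*=i\Pi J\Pi^*
\end{equation}
is the block Toeplitz matrix
\begin{equation}\label{S}
S=\{s_{l-k}\}_{k,l=0}^N,\qquad s_0=\a_0+\a_0^*,\qquad
s_{-k}=s_k^*=\a_k\quad(k>0).
\end{equation}
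We write $\Pi(N)$ and $S(N)$ when $N$ has to be shown.

\section{Auxiliary propositions}\label{Aux}

Let $f$ be holomorphic at $0$, and let matrices $\b_k$ with $\b_kJ\b_k^*=I_p$ be
given. Define
\begin{equation}\label{x}
x_0=\frac1{1-z}\,[I_p\ \ f],\qquad x_{k+1}=x_kw_k,\qquad
g_k=(1-z)\,x_kJ\b_k^*,
\end{equation}
and put $\Pi_k=\co{x_k}$, $L_k=\co{g_k}$. Thus $\Pi_0=\Pi$. The first proposition
assumes no connection between $f$ and the matrices $\b_k$.

\begin{Pn}\label{PnSum}
For any $\b_0,\dots,\b_{n-1}$ as above, set $S_n=S-\sum_{k<n}L_kL_k^*$. Then
\begin{equation}\label{sum}
\Pi_n=\Pi-\sum_{k<n}L_k\b_k,\qquad AS_n-S_nA^*=i\Pi_nJ\Pi_n^*.
\end{equation}
\end{Pn}

\begin{proof}
By \eqref{w} and \eqref{eig} we have $x_k-x_{k+1}=g_k\b_k$ and
$(x_k+x_{k+1})J\b_k^*=\frac{1+z}{1-z}\,g_k$. In view of \eqref{gen}, this gives
\[
\Pi_k-\Pi_{k+1}=L_k\b_k,\qquad AL_k=\frac i2(\Pi_k+\Pi_{k+1})J\b_k^*.
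\]
Hence $AL_kL_k^*=\frac i2(\Pi_k+\Pi_{k+1})J(\Pi_k-\Pi_{k+1})^*$. Subtracting the
adjoint equality, we get
\[
AL_kL_k^*-L_kL_k^*A^*=i\big(\Pi_kJ\Pi_k^*-\Pi_{k+1}J\Pi_{k+1}^*\big).
\]
Now sum over $k<n$ and use \eqref{id}.
\end{proof}

\begin{Pn}\label{PnZero}
Suppose that
\begin{equation}\label{rep}
\begin{bmatrix}-f\\ I_p\end{bmatrix}=w_0w_1\cdots w_N\,u,
\end{equation}
where the $2p\times p$ matrix function $u$ is holomorphic at $0$. Then
\begin{equation}\label{ord}
x_{N+1}=O(z^{N+1}),\qquad g_k=c_kz^k+O(z^{k+1})\quad(0\le k\le N),
\end{equation}
where the matrices $c_k$ are invertible. The matrices $\b_{k+1}J\b_k^*$
$(0\le k<N)$ are invertible as well.
\end{Pn}

\begin{proof}
For $k\le N$ put $u_k=w_k\cdots w_Nu$. By \eqref{rep}, the matrix $u_k(0)$ has
rank $p$ and $x_ku_k=x_0u_0=0$. By \eqref{eig}, $\b_ku_k(0)=0$. Since $\b_k$ has
rank $p$, its rows form a basis of the left null space of $u_k(0)$.

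We claim that $h_k=z^{-k}x_k$ is holomorphic at $0$ for $0\le k\le N+1$. This is
clear for $k=0$. If it holds for some $k\le N$, then $h_k(0)u_k(0)=0$, and so
\[
h_k(0)=c_k\b_k
\]
for some $p\times p$ matrix $c_k$. Therefore $h_k(0)w_k(0)=0$ by \eqref{eig}, and
$h_{k+1}=z^{-1}h_kw_k$ is holomorphic at $0$. This proves the claim, and
\eqref{ord} follows because $h_k(0)J\b_k^*=c_k$.

The second equality in \eqref{eig} gives $h_{k+1}J\b_k^*=h_kJ\b_k^*$. At $z=0$
this reads
\[
c_{k+1}\,\big(\b_{k+1}J\b_k^*\big)=c_k\qquad(0\le k<N).
\]
The matrix $c_0$ is invertible, since $c_0\b_0=[I_p\ \ \a_0]$. By induction, both
factors on the left are invertible for every $k$.
\end{proof}

\section{Weyl functions and inverse problem on the interval}\label{Int}

Consider system \eqref{sys} for $0\le k\le N$. Partition
$\clw(\la)=KW_{N+1}(\ov\la)^*$ into $p\times p$ blocks $\clw_{kl}(\la)$. Following
\cite{FKRS08}, we deal with the functions
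\begin{equation}\label{lft}
\vp=i\,(\clw_{21}R+\clw_{22}Q)\,D^{-1},\qquad D=\clw_{11}R+\clw_{12}Q,\qquad
\det D(-i)\ne0,
\end{equation}
where $R$ and $Q$ are $p\times p$ matrix functions holomorphic at $\la=-i$. Nothing
else is required of $R$ and $Q$.

\begin{Tm}[{\cite[Theorem 5.3]{FKRS08}}]\label{TmMain}
Let system \eqref{sys} satisfy \eqref{pot} for $0\le k\le N$, and let $\vp$ have
the form \eqref{lft}. Then
\begin{equation}\label{prop}
C_k=C_k^*>0,\quad C_kjC_k=j\quad(k\le N),\qquad
\det\big(\b_kJ\b_{k+1}^*\big)\ne0\quad(k<N).
\end{equation}
Form $\Pi$ from the Taylor coefficients $\a_0,\dots,\a_N$ by \eqref{f} and
\eqref{APi}. The identity \eqref{id} has a unique solution $S$, this solution is
positive definite, and
\begin{equation}\label{main}
\Pi^*S^{-1}\Pi=B^*B,\qquad
B=\begin{bmatrix}\b_0\\ \vdots\\ \b_N\end{bmatrix}.
\end{equation}
The coefficients $\a_0,\dots,\a_N$ determine the system. Namely, $C_k$ is given by
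\eqref{pot} and
\begin{equation}\label{rec}
\b_k^*\b_k=\Pi(k)^*S(k)^{-1}\Pi(k)-\Pi(k-1)^*S(k-1)^{-1}\Pi(k-1)
\end{equation}
for $0\le k\le N$, where the last term is omitted if $k=0$.
\end{Tm}

\begin{proof}
Step 1. We rewrite the hypothesis. The matrix $W_{N+1}(\ov\la)^*$ is the product,
in increasing order of $k$, of the factors $j(I_{2p}+\frac i\la jC_k)j$. Hence
\eqref{link} gives
\begin{equation}\label{Ww}
J\clw(\la)=\Big(\frac2{1+z}\Big)^{N+1}w_0(z)\cdots w_N(z)\,Kj.
\end{equation}
By \eqref{lft} and \eqref{f},
\[
J\clw\begin{bmatrix}R\\ Q\end{bmatrix}D^{-1}
=\begin{bmatrix}-i\vp\\ I_p\end{bmatrix}
=\begin{bmatrix}-f\\ I_p\end{bmatrix}.
\]
Thus \eqref{rep} holds with a function $u$ holomorphic at $0$.

Step 2. By Proposition~\ref{PnZero}, the last relation in \eqref{prop} holds,
$\Pi_{N+1}=0$, and the square matrix $L=[L_0\ \dots\ L_N]$ is block lower
triangular with invertible diagonal blocks $c_k$. Take $n=N+1$ in
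Proposition~\ref{PnSum}. Then $S_{N+1}=0$ by the uniqueness in \eqref{sol}, and so
\begin{equation}\label{fact}
\Pi=LB,\qquad S=LL^*.
\end{equation}
Consequently $S>0$ and \eqref{main} holds. The uniqueness of $S$ was shown in
Section~\ref{Prel}. Since $L$ is triangular, \eqref{fact} remains true for the
leading sections of these matrices. Therefore
$\Pi(k)^*S(k)^{-1}\Pi(k)=\sum_{r\le k}\b_r^*\b_r$ for $k\le N$, which gives
\eqref{rec}.

Step 3. It remains to check the properties of $C_k$. Clearly $C_k=C_k^*$. The
matrix $J\b_k^*\b_k$ is idempotent, so $(jC_k)^2=I_{2p}$, that is, $C_kjC_k=j$.
Write $\b_kK=[a\ \ b]$ with square blocks. Then $aa^*=I_p+bb^*$, whence
$a^*a\ge I_p$ and
\[
C_k+C_k^{-1}=C_k+jC_kj
=2\begin{bmatrix}2a^*a-I_p&0\\0&2b^*b+I_p\end{bmatrix}>0.
\]
Thus all eigenvalues of $C_k$ are positive.
\end{proof}

The right-hand side of \eqref{rec} involves only $\a_0,\dots,\a_k$. This gives a
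Borg--Marchenko type statement.

\begin{Cy}\label{CyBM}
Let two systems \eqref{sys}, \eqref{pot} be given on the intervals $0\le k\le N$
and $0\le k\le\wh N$, and let $\vp$ and $\wh\vp$ be corresponding functions of the
form \eqref{lft}. If $r\le\min\{N,\wh N\}$ and $\a_k=\wh\a_k$ for $k\le r$, then
$C_k=\wh C_k$ for $k\le r$.
\end{Cy}

In \cite{FKRS08} the name {\it Weyl function on the interval} is reserved for pairs
with $R^*R+Q^*Q>0$ and $R^*R\le Q^*Q$. Let us check that $\det D(-i)\ne0$ for such
pairs, so that Corollary~\ref{CyBM} contains \cite[Theorem 5.9]{FKRS08}. Put
$H_k=KC_kK^*=2\b_k^*\b_k-J>0$. From \eqref{w} we get
\begin{equation}\label{wJw}
w_k^*Jw_k=J-(1-|z|^2)\b_k^*\b_k=\frac{1+|z|^2}{2}\,J-\frac{1-|z|^2}{2}\,H_k.
\end{equation}

\begin{Rk}\label{RkNeg}
Let $|z|<1$, and let $v$ be a $2p\times p$ matrix of rank $p$ with $v^*Jv\le0$.
Repeated use of \eqref{wJw} shows that $v_k=w_k(z)\cdots w_N(z)v$ satisfies
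$v_k^*Jv_k<0$ for $k\le N$. The form of $J$ vanishes on vectors whose lower half
is zero, so the lower block of $v_k$ is invertible. For $z=0$, $k=0$ and
$v=Kj\left[\begin{smallmatrix}R(-i)\\ Q(-i)\end{smallmatrix}\right]$, this block
equals $2^{-N-1}D(-i)$ by \eqref{Ww}.
\end{Rk}

\section{Toeplitz matrices and Weyl functions on the semiaxis}\label{Semi}

Now let \eqref{pot} hold for all $k\ge0$. The next definition is taken from
\cite{FKRS08}.

\begin{Dn}\label{DnW}
A Weyl function of system \eqref{sys} on the semiaxis is a $p\times p$ matrix
function $\vp$, holomorphic in $\BC_-$, such that for all $\la\in\BC_-$
\begin{equation}\label{weyl}
\sum_{k=0}^\infty\Big(\frac{|\la|^2}{|\la|^2+1}\Big)^k\,
[\,i\vp(\la)^*\ \ I_p\,]\,KW_k(\la)^*C_kW_k(\la)K^*
\begin{bmatrix}-i\vp(\la)\\ I_p\end{bmatrix}<\infty.
\end{equation}
\end{Dn}

To pass to the variable $z$, put
\[
\wt w_k(z)=zI_{2p}+(1-z)J\b_k^*\b_k,\qquad t=\frac2{1+|z|^2},\qquad
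\delta=\frac{1-|z|^2}{1+|z|^2}.
\]
Then $w_k\wt w_k=\wt w_kw_k=zI_{2p}$, and, as in \eqref{link} and \eqref{wJw},
\begin{equation}\label{wt}
K\Big(I_{2p}-\frac i\la\,jC_k\Big)K^*=\frac2{1+z}\,\wt w_k,\qquad
t\,\wt w_k^*J\wt w_k=J+\delta H_k.
\end{equation}
Since $|\la|^2/(|\la|^2+1)=t\,|1+z|^2/4$, condition \eqref{weyl} becomes
\begin{equation}\label{y}
\sum_{k=0}^\infty t^ky_k^*H_ky_k<\infty,\qquad\text{where}\quad
y_0=\begin{bmatrix}-f\\ I_p\end{bmatrix},\quad y_{k+1}=\wt w_ky_k.
\end{equation}

\begin{Pn}\label{PnW}
Let $z\in\BD$, and let vectors $\eta_k\in\BC^{2p}$ satisfy
$\eta_{k+1}=\wt w_k(z)\eta_k$. The series $\sum_kt^k\eta_k^*H_k\eta_k$ converges
if and only if $\eta_k^*J\eta_k\le0$ for all $k$.
\end{Pn}

\begin{proof}
From $jC_k^{-1}j=C_k$ we get $2(C_k-j)=(C_k-j)C_k^{-1}(C_k-j)\ge0$, that is,
$H_k\ge J$. Put $d_k=t^k\eta_k^*J\eta_k$ and $e_k=t^k\eta_k^*H_k\eta_k$. Then
$e_k\ge d_k$, and $d_{k+1}-d_k=\delta e_k\ge0$ by \eqref{wt}. If all $d_k\le0$,
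then $\delta\sum_ke_k\le-d_0$. If $d_n>0$ for some $n$, then $e_k\ge d_n$ for all
$k\ge n$, and the series diverges.
\end{proof}

Recall that a Carath\'eodory function is a function $f$ holomorphic in $\BD$ with
$f+f^*\ge0$. In the next proof, the compactness argument of Step~1 and the
dimension count of Step~2 follow \cite{FKRS14} and \cite{FKRS08}, respectively.

\begin{Tm}\label{TmDir}
System \eqref{sys}, \eqref{pot} on the semiaxis has exactly one Weyl function. The
corresponding $f$ is a Carath\'eodory function, and for every $N$ it has a
representation \eqref{rep} with $u$ holomorphic in $\BD$.
\end{Tm}

\begin{proof}
Step 1 (existence). Let
$v=\left[\begin{smallmatrix}-I_p\\ I_p\end{smallmatrix}\right]$. By
Remark~\ref{RkNeg}, the lower block $D_N$ of $w_0\cdots w_Nv$ is invertible in
$\BD$. Define $f_N$ by
$\left[\begin{smallmatrix}-f_N\\ I_p\end{smallmatrix}\right]
=w_0\cdots w_NvD_N^{-1}$. For $f=f_N$ and $k\le N$, the matrices $y_k$ in \eqref{y}
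equal $z^kw_k\cdots w_NvD_N^{-1}$, and so, by the same remark,
\begin{equation}\label{neg}
y_k(z)^*Jy_k(z)\le0\qquad(z\in\BD).
\end{equation}
For $k=0$ this says that $f_N$ is a Carath\'eodory function. The equality
$\b_0\left[\begin{smallmatrix}-f_N(0)\\ I_p\end{smallmatrix}\right]=0$ shows that
the columns of the second factor span the kernel of $\b_0$, so $f_N(0)$ does not
depend on $N$. Scalar Carath\'eodory functions obey the classical bound
$|\phi(z)|\le|\phi(0)|(1+|z|)/(1-|z|)$. Applying it to $\xi^*f_N\xi$
$(\xi\in\BC^p)$, we see that $\{f_N\}$ is locally bounded. By Montel's theorem a
subsequence converges to a holomorphic function $f$, for which \eqref{neg} holds
for all $k$. Hence $f$ is a Carath\'eodory function, and \eqref{y} holds by
Proposition~\ref{PnW}.

Step 2 (uniqueness). Fix $z$. The vectors $\eta_0$ for which the series in
Proposition~\ref{PnW} converges form a subspace. The form of $J$ is nonpositive on
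it, so its dimension is at most $p$. For any Weyl function this subspace therefore
coincides with the range of $y_0(z)$, and this range determines $f(z)$.

Step 3 (representation). The functions $u_k=z^{-k}y_k$ are holomorphic for
$0<|z|<1$ and satisfy $u_k=w_ku_{k+1}$. By \eqref{wJw} and \eqref{neg},
\[
(1-|z|^2)\,u_{k+1}^*H_ku_{k+1}\le-2u_k^*Ju_k.
\]
Since $H_k>0$ and $u_0$ is bounded near $0$, every $u_k$ is bounded near $0$ and
hence holomorphic in $\BD$. Thus \eqref{rep} holds with $u=u_{N+1}$.
\end{proof}

\begin{Tm}[{\cite[Theorem 6.6]{FKRS08}}]\label{TmInv}
A function $\vp$ is the Weyl function of some system \eqref{sys}, \eqref{pot} on
the semiaxis if and only if $f$ is a Carath\'eodory function and the block Toeplitz
matrices $S(N)$ in \eqref{S} are positive definite for all $N\ge0$. The system is
unique and is recovered by \eqref{rec}.
\end{Tm}

\begin{proof}
Let $\vp$ be a Weyl function. By Theorem~\ref{TmDir}, $f$ is a Carath\'eodory
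function and satisfies \eqref{rep} for all $N$. Step~2 of the proof of
Theorem~\ref{TmMain} now gives $S(N)>0$ and \eqref{rec}.

Conversely, let $f$ be holomorphic in $\BD$ and let all $S(N)$ be positive
definite. We choose $\b_0,\b_1,\dots$ successively so that $\b_kJ\b_k^*=I_p$ and
the functions \eqref{x} satisfy $x_n=O(z^n)$ for all $n$. Suppose that $n\ge0$,
that $\b_0,\dots,\b_{n-1}$ are chosen, and that $x_n=\g z^n+O(z^{n+1})$. For $N=n$,
Proposition~\ref{PnSum} and formula \eqref{sol} give
\[
S(n)=\sum_{k<n}L_kL_k^*+{\mathrm{diag}}\{0,\dots,0,\g J\g^*\}.
\]
The sum on the right has rank at most $np$, so its kernel has dimension at least
$p$. Since $S(n)>0$, the last term is positive definite on this kernel. It thus has
$p$ positive eigenvalues, that is, $\g J\g^*>0$. Put $\b_n=(\g J\g^*)^{-1/2}\g$.
Then $\b_nJ\b_n^*=I_p$, and $\g w_n(0)=0$ by \eqref{eig}. Hence
$x_{n+1}=O(z^{n+1})$, as required.

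Let $\wh f$ correspond to the Weyl function of the system so constructed. By
Theorem~\ref{TmDir}, $\wh f$ has a representation \eqref{rep} for every $N$, and
therefore
\[
\frac{f-\wh f}{1-z}=x_0\begin{bmatrix}-\wh f\\ I_p\end{bmatrix}
=x_{N+1}u=O(z^{N+1}).
\]
As $N$ is arbitrary, $f=\wh f$.
\end{proof}

\end{document}
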